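\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\nm}[1]{[\![#1]\!]}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{A Newton method for time-periodic solutions of dissipative wave systems with convergence independent of the period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix-free Newton method is presented for time-periodic and relative time-periodic solutions of parabolic wave systems. Existing space-time methods, including Yang's Newton-conjugate-gradient method, treat the frequency and the propagation constants as unknown numbers. We show that the condition number of Yang's method grows at least like $T^2$ with the period $T$, and that it can need a number of conjugate-gradient steps proportional to $T$. We replace these numbers by slowly varying functions of time. Near any set that is hyperbolic modulo symmetries, the resulting method converges from every loop whose local defect is below a threshold independent of $T$. Accuracy $\eps$ takes $O(\log\log(1/\eps))$ Newton steps and $O(\log(1/\eps))$ inner Chebyshev steps in all, independently of the period and the resolution. Conjugate gradients need at most $O(\log T)$ further steps per Newton step. In $d$ space dimensions the total cost is $O(T\log^{d+2}(1/\eps))$ times the logarithmic factor of the fast Fourier transform. Without hyperbolicity, the bounds hold with explicit dependence on one singular value. All results are proved for the fully discrete scheme; no numerical experiments are reported.
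\end{abstract}
\maketitle

\section{Introduction}

Time-periodic solutions organize much of the dynamics of dissipative wave systems. Stable ones are seen directly, as pulsating waves. Unstable ones lie inside chaotic attractors, where they are used to estimate averages and their sensitivity to parameters. For this purpose one wants solutions whose period $T$ is much longer than the natural time scale of the system \cite{LB}. It then matters how the cost of a method, and the accuracy it demands of an initial guess, depend on $T$.

Several kinds of method are in use. Shooting methods find an initial state by Newton-Krylov iterations \cite{Vis}. Since errors grow exponentially along the orbit, long orbits are cut into segments, and the resulting system needs its own preconditioner \cite{SN}. Loop methods deform an entire closed curve at once. Lan and Cvitanovi\'c \cite{LC} did so with direct linear solves, which are expensive when there are many spatial modes. Yang \cite{Yang} made the approach matrix-free. He eliminated the frequency and the propagation constant by quasi-Rayleigh quotients, computed Newton corrections by conjugate gradients (CG) with a Fourier preconditioner, and demonstrated convergence by examples. Adjoint descent methods \cite{AAS} tolerate rougher guesses but converge linearly. Most recently, Lasagna and Burton \cite{LB} combined GMRES with a preconditioner that retains advection, and found orbits of Kolmogorov flow with periods up to 191. In all these loop methods the frequency and the drift rates are constants. We know of no bound on their iteration counts that is uniform in $T$.

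Shadowing theory for flows proceeds differently, by allowing time to be reparametrized along the orbit. This freedom is used in rigorous periodic shadowing for ordinary differential equations (ODEs) \cite{CKP} and in least squares shadowing \cite{WHB}. For the linear sensitivity problem of the latter, Shawki and Papadakis \cite{SP} observed iteration counts almost independent of the trajectory length, after preconditioning and regularization. Time-dependent drift rates appear in the freezing method \cite{BT}.

In this article we bring these two devices into Yang's Fourier framework and prove that they remove the dependence on the period. Theorem 1 gives quadratic convergence, inner iteration counts and exponential accuracy in terms of one singular value $\beta$, with constants independent of $T$. Theorem 2 shows that $\beta$ stays away from zero for all loops near a hyperbolic set. Theorem 3 shows that constant parameters cannot achieve this. To our knowledge, this is the first space-time spectral method for these solutions with a proven basin of attraction and iteration count that are both uniform in the period.

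The main difficulty is that Krylov methods work in the $L^2$ norm over the whole loop, whereas a long initial guess has a defect that is small only locally in time. Its $L^2$ norm may grow like $\sqrt T$. We therefore limit the bandwidth of the parameter functions, filter smoothly in time, and control every operator through a single commutator. Commutator estimates of this kind go back to \cite{CT}; see also \cite{GK}.

\section{A numerical method for time-periodic solutions with slowly varying parameters}

We consider systems
\begin{equation}\label{pde}
u_t=F(u)\equiv-Au+N(u)
\end{equation}
for a real vector $u(x,t)$ on a periodic box of dimension $d\ge0$, where $d=0$ means a system of ODEs. Fix $s$ and $p\ge1$. Let $H=H^s$, $V=H^{s+p}$ and $W=H^{s+2p}$ be the Sobolev spaces defined by the weight $\langle\bk\rangle=(1+\bk\cdot\bk)^{1/2}$. We assume the following.
\begin{enumerate}
\item $A$ is a real Fourier multiplier whose matrix symbol satisfies $\mathrm{Re}\,\hat A(\bk)\ge c\langle\bk\rangle^{2p}$ and $|\hat A(\bk)|\le C\langle\bk\rangle^{2p}$.
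\item $N(u)=f+\sum_{j=1}^qN_j(u,\dots,u)$, where $f$ is a trigonometric polynomial. Each $N_j:V^j\to H$ is a bounded multilinear map built from Fourier multipliers and pointwise products.
\item $\xi_1,\dots,\xi_m$, with $m\ge0$, are commuting real skew-adjoint Fourier multipliers, bounded from $V$ to $H$, whose groups $e^{\theta\xi_l}$ commute with $F$. Examples are translation and phase rotation.
\end{enumerate}
Everything may be restricted to the range of an orthogonal projection that commutes with $A$, the $\xi_l$ and the spatial cutoffs below, if $N$ preserves that range. This covers constraints such as zero mean or a parity.

Let $T\ge1$ be the length of the initial guess; the lower bound is a choice of time unit. We seek a $T$-periodic field $u(x,\tau)$ and $T$-periodic functions $a_0(\tau),\dots,a_m(\tau)$ such that
\begin{equation}\label{gauge}
(1+a_0)u_\tau+\sum_{l=1}^ma_l\,\xi_lu=F(u).
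\end{equation}
With constant $a_l$ this is the equation solved in \cite{Yang,LB}. Variable $a_l$ introduce no spurious solutions. Indeed, if $|a_0|\le1/2$, put
\begin{equation}\label{recover}
t(\tau)=\int_0^\tau\frac{d\tau'}{1+a_0},\qquad
\theta_l(\tau)=\int_0^\tau\frac{a_l\,d\tau'}{1+a_0},\qquad
v(t(\tau))=e^{\theta(\tau)\cdot\xi}u(\tau).
\end{equation}
The chain rule gives $v_t=F(v)$ and $v(t+t(T))=e^{\theta(T)\cdot\xi}v(t)$. So $v$ is a relative time-periodic solution of (\ref{pde}).

Write $\xi_0=\partial_\tau$ and $\mathcal N(u,a)=N(u)-\sum_{l=0}^ma_l\xi_lu$, so that (\ref{gauge}) reads $(\partial_\tau+A)u=\mathcal N(u,a)$. Let $\nu\in(2\pi/T)\mathbb Z$ be the temporal frequency, and let $Q_n$ be the set of $(\nu,\bk)$ whose coordinates are all at most $n$ in modulus. We use three Fourier multipliers.
\begin{itemize}
\item The preconditioner is $G=(\partial_\tau+A)^{-1}$.
\item The window $\Phi$ has symbol $\varphi(\nu)=(1-|\nu|)_+$.
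\item The filter $\Pi_n$ has symbol $\min\{1,(2-|\nu|/n)_+\}$ when $\max_i|k_i|\le n$, and zero otherwise. Its symbol is $1$ on $Q_n$ and $0$ outside $Q_{2n}$. We put $\Pi_\infty=I$.
\end{itemize}
The unknown is $z=(y,b)$, and the discrete equation is
\begin{equation}\label{R}
R_n(z)\equiv y-\Pi_n\mathcal N(u,a)=0,\qquad u=\Pi_nGy,\qquad a=\Phi b.
\end{equation}
For $n=\infty$ this is (\ref{gauge}). The linearization $J=J_n(z)$ and its $L^2$ adjoint are
\begin{align}
J(\tilde y,\tilde b)&=\tilde y-\Pi_n\Big[N'(u)w-\sum_{l=0}^ma_l\xi_lw-\sum_{l=0}^m(\Phi\tilde b_l)\,\xi_lu\Big],\qquad w=\Pi_nG\tilde y,\label{J}\\
J^*\eta&=\Big(\eta-G^*\Pi_n\Big[N'(u)^*\Pi_n\eta+\sum_{l=0}^m\xi_l(a_l\Pi_n\eta)\Big],\ \big(\Phi\langle\xi_lu,\Pi_n\eta\rangle_H\big)_{l=0}^m\Big).\label{Jstar}
\end{align}

We write $\|\cdot\|$ for the $L^2$ norm over one period, with values in $H$ for fields unless another space is indicated. Divide the period into $\lfloor T\rfloor$ equal intervals $I$, and define
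\[
\|g\|_\loc=\max_I\|g\|_{L^2(I)},\qquad \|u\|_X=\|(\partial_\tau+A)u\|_\loc.
\]
Then $\|g\|_\loc\le\|g\|\le\sqrt T\|g\|_\loc$.

Given an initial loop $U$, a resolution $n$ and a tolerance $\eps$, the algorithm is as follows.
\begin{enumerate}
\item Put $Y=(\partial_\tau+A)U$ and $z_0=(\Pi_{n/(4q)}Y,0)$.
\item Compute $r_j=\|R_n(z_j)\|_\loc$. If $r_j\le\eps$, return $(u,a)$ from (\ref{R}), and recover the solution by (\ref{recover}).
\item Otherwise put $J=J_n(z_j)$. Apply Chebyshev or CG iterations, started from zero, to $JJ^*\eta=R_n(z_j)$, until
\begin{equation}\label{tol}
\|R_n(z_j)-JJ^*\eta\|_\loc\le r_j^2 .
\end{equation}
Set $z_{j+1}=z_j-J^*\eta$ and return to step 2.
\end{enumerate}
This is an inexact minimum-norm Newton iteration \cite{WW}. All fields keep their frequencies in $Q_{2n}$, and $b$ keeps its frequencies in $[-1,1]$. So there are $D=O(Tn^{d+1})$ unknowns. With dealiased fast Fourier transforms, one application of $R_n$, $J$ or $J^*$ costs $O(D\log D)$ operations. So does one evaluation of $\|g\|_\loc$, since $\|g(\tau)\|_H^2$ is a trigonometric polynomial. No phase conditions or quotients are needed.

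The initial loop can be assembled from a simulation. Let $u^\flat$ be a closed chain of solution segments, bounded in $V$ and each of duration at least $1$, whose ends match to within $\delta$ in $V$. Take $U=GN(u^\flat)$. Then $u^\flat-U$ is the sum of $e^{-(\tau-\tau_i)A}$ applied to the jumps at the earlier junctions $\tau_i$. This semigroup decays exponentially, so
\[
\sup_\tau\|u^\flat-U\|_V+\|U_\tau-F(U)\|_\loc\le C\delta,
\]
however many segments there are. If the chain closes only up to a symmetry $e^{\theta\cdot\xi}$, multiply it by $e^{-\tau\theta\cdot\xi/T}$. The resulting drift term adds $O(|\theta|/T)$ to the defect. Alternatively it can be moved into $N$.

\section{Convergence of the method from a given initial loop}

We call $U$ a \emph{$(K,\delta,\beta)$-loop}, where $0<\beta\le1$, if $Y=(\partial_\tau+A)U$ satisfies
\[
\|Y\|_\loc\le K,\qquad\|U_\tau-F(U)\|_\loc\le\delta,\qquad\|J_\infty(Y,0)^*\eta\|\ge\beta\|\eta\|\quad\text{for all }\eta.
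\]
Since $\varphi(0)=1$, restricting $J_\infty$ to constant $\tilde b$ gives the Jacobian for constant parameters. Thus $\beta$ can be chosen positive whenever that Jacobian is onto, which is the usual nondegeneracy condition.

In this section $c$ and $C$ denote positive constants that depend only on the equation and on $K$. They never depend on $T$, $n$ or $\beta$. The Chebyshev iteration uses the interval $[\beta^2/4,\lambda_+]$, where $\lambda_+\ge1$ is the constant in Lemma 2.

\medskip\noindent\textbf{Theorem 1.} There are $c,C$ with the following property. Let $U$ be a $(K,\delta,\beta)$-loop of any length $T\ge1$. Let $\delta\le c\beta^4$, $C\beta^{-8}\le n<\infty$ and $0<\eps\le1/4$.

(a) The residuals satisfy $r_{j+1}\le C\beta^{-4}r_j^2$. The algorithm stops after at most $\lceil\log_2\log_2(1/\eps)\rceil$ Newton steps.

(b) The total number of Chebyshev steps is at most $C\beta^{-1}\log(2/\beta)\log(1/\eps)$. With CG, the same bound holds after adding $C\beta^{-1}\log T$ for each Newton step.

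(c) There is an exact solution $(u_*,a_*)$ of (\ref{gauge}), with $\|a_*\|_\infty\le1/2$, such that the output $(u,a)$ satisfies
\begin{align*}
\|u-u_*\|_X+\|a-a_*\|_\infty&\le C\beta^{-2}(\eps+e^{-cn}),\\
\|U-u_*\|_X+\|a_*\|_\infty&\le C\beta^{-2}(\delta+n^{-1/2}).
\end{align*}

\medskip
The existence of the solution is part of the conclusion. The proof rests on four lemmas, which we state first and prove later in this section.

Let $E$ be multiplication by $e^{2\pi i\tau/T}$. For a bounded operator $B$ between complexified $L^2$ spaces of $T$-periodic functions with values in Hilbert spaces, define
\[
\ad B=\frac T{2\pi}(BE-EB),\qquad\nm B=\|B\|+\|\ad B\|.
\]

\noindent\textbf{Lemma 1.} (i) $\|Bg\|_\loc\le C_0\nm B\,\|g\|_\loc$, with an absolute constant $C_0$.

(ii) $\nm{B_1B_2}\le\nm{B_1}\nm{B_2}$ and $\nm{B^*}=\nm B$. If $B$ acts pointwise in $\tau$, then $\ad B=0$. If $B$ is a multiplier, then $\|\ad B\|$ is at most the Lipschitz constant of its symbol in $\nu$.

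(iii) Suppose $\nm J^2\le\lambda_+$ and $S=JJ^*\ge\beta^2/4$. Let $J^\dagger=J^*S^{-1}$, and let $\mathcal P_k$ be the residual polynomial of $k$ Chebyshev steps. Then
\[
\nm{J^\dagger}\le C\beta^{-2},\qquad\nm{\mathcal P_k(S)}\le C\beta^{-2}e^{-c\beta k}.
\]

\noindent\textbf{Lemma 2.} For $1\le n\le\infty$ we have $\nm{\Pi_n}\le2$ and
\begin{gather}
\|u_\tau\|_\loc+\|u\|_{\loc,W}+\sup_\tau\|u\|_V\le C\|u\|_X,\qquad\|\Phi b\|_\infty\le C\|b\|_\loc,\label{emb}\\
\nm{(I-\Pi_n)G}_{H\to V}\le Cn^{-1/2},\qquad\nm{\,b\mapsto(\Phi b)h\,}\le C\|h\|_\loc.\label{tail}
\end{gather}
On the ball $\|z\|_\loc\le K+2$ we have $\nm{J_n(z)}^2\le\lambda_+$, with $\lambda_+$ depending only on the equation and $K$, and
\begin{equation}\label{lip}
\nm{J_n(z)-J_n(z')}\le C\|z-z'\|_\loc.
\end{equation}

\noindent\textbf{Lemma 3.} There are constants $c_1>0$ and $C_1\ge1$ with the following property. Let $n\le\infty$, $\|z_0\|_\loc\le K+1$, $J_n(z_0)J_n(z_0)^*\ge(3\beta/4)^2$ and $r_0\le c_1\beta^4$. Then every iteration obeying (\ref{tol}) satisfies
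\[
J_n(z_j)J_n(z_j)^*\ge\beta^2/4,\qquad r_{j+1}\le C_1\beta^{-4}r_j^2,\qquad C_1\beta^{-4}r_0\le1/2.
\]
It converges to a zero $z_\infty$ of $R_n$, and $\|z_j-z_\infty\|_\loc\le C\beta^{-2}r_j$.

\medskip\noindent\textbf{Lemma 4.} There is a constant $c_2>0$ such that, if $n<\infty$, $R_n(y,b)=0$, $\|y\|_\loc\le K+2$ and $\|b\|_\loc\le c_2$, then $\|R_\infty(\Pi_ny,b)\|_\loc\le Ce^{-cn}$.

\medskip\noindent\textbf{Proof of Lemma 1.} For (i), let $\sigma$ be the midpoint of an interval $I$, and put
\[
\rho(\tau)=1+\frac T{2\pi}\big(1-e^{2\pi i(\tau-\sigma)/T}\big).
\]
The second term has nonnegative real part. If $r$ is the distance from $\tau$ to $\sigma$ on the circle, then
\[
1+(2r/\pi)^2\le|\rho|^2\le(1+r)^2.
\]
We have $\rho^{-1}B=B\rho^{-1}+\rho^{-1}(B\rho-\rho B)\rho^{-1}$ and $\|B\rho-\rho B\|=\|\ad B\|$. Hence
\[
\|Bg\|_{L^2(I)}\le2\|\rho^{-1}Bg\|\le2\nm B\,\|\rho^{-1}g\|\le C_0\nm B\,\|g\|_\loc.
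\]
The last step sums $\sup|\rho|^{-2}$ over the intervals, and this sum is bounded independently of $T$.

For (ii), $\ad$ obeys the Leibniz rule, and $(\ad B)^*=E^{-1}\ad(B^*)E^{-1}$. If $B$ has symbol $\hat B$, then $\ad B$ is $E$ times the multiplier with symbol $(T/2\pi)[\hat B(\nu+2\pi/T)-\hat B(\nu)]$.

For (iii), the Leibniz rule gives
\[
\ad J^\dagger=(I-J^\dagger J)\ad(J^*)S^{-1}-J^\dagger(\ad J)J^\dagger.
\]
Here $I-J^\dagger J$ is an orthogonal projection, $\|J^\dagger\|\le2/\beta$ and $\|S^{-1}\|\le4/\beta^2$. This proves the first bound.

Next let $\lambda_-=\beta^2/4$ and $Z=(\lambda_++\lambda_--2S)/(\lambda_+-\lambda_-)$. This operator is self-adjoint, with $\|Z\|\le1$ and $\|\ad Z\|\le C$. Let $\mathcal T_k$ and $\mathcal U_k$ be the Chebyshev polynomials of the first and second kind. Then $\mathcal P_k(S)$ is $\mathcal T_k(Z)$ divided by
\[
\mathcal T_k\Big(\frac{\lambda_++\lambda_-}{\lambda_+-\lambda_-}\Big)\ge\tfrac12e^{c\beta k}.
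\]
Applying $\ad$ to the three-term recurrence and solving it gives
\[
\ad\mathcal T_k(Z)=\mathcal U_{k-1}(Z)\ad Z+2\sum_{j=1}^{k-1}\mathcal U_{k-1-j}(Z)(\ad Z)\mathcal T_j(Z).
\]
Since $\|\mathcal U_j(Z)\|\le j+1$, this has norm at most $k^2\|\ad Z\|$. Finally, $(1+k^2)e^{-c\beta k}\le C\beta^{-2}e^{-c\beta k/2}$. $\square$

\medskip\noindent\textbf{Proof of Lemma 2.} The assumption on $A$ gives
\[
|(i\nu+\hat A)^{-1}|\le\frac{C}{|\nu|+\langle\bk\rangle^{2p}},\qquad\partial_\nu(i\nu+\hat A)^{-1}=-i(i\nu+\hat A)^{-2}.
\]
So $G:H\to W$ and $\partial_\tau G:H\to H$ have bounded Lipschitz symbols. The same holds for $\Pi_n$, $\Phi$ and $\partial_\tau\Phi$. Lemma 1 and the embeddings $H^1(I;H)\cap L^2(I;W)\subset C(I;V)$ and $H^1(I)\subset C(I)$ now give (\ref{emb}).

Outside $Q_n$ we have $\langle\bk\rangle^p/(|\nu|+\langle\bk\rangle^{2p})\le n^{-1/2}$. This bounds the symbol of $(I-\Pi_n)G$ and its $\nu$-derivative, and proves the first part of (\ref{tail}).

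For the second part, let $B$ be a multiplier with symbol bounded by $1$ and supported in $|\nu|\le1+2\pi$. Then
\[
\|(Bb)h\|^2\le\|h\|_\loc^2\sum_I\sup_I|Bb|^2\le C\|h\|_\loc^2\|Bb\|_{H^1}^2\le C\|h\|_\loc^2\|b\|^2.
\]
Apply this to $B=\Phi$ and to $B=E^{-1}\ad\Phi$.

It remains to inspect (\ref{J}). The operator $N'(u):V\to H$ acts pointwise in $\tau$, and is bounded and Lipschitz in $u$ on bounded subsets of $V$. Multiplication by $a_l$ acts pointwise with norm $\|a_l\|_\infty$, and $\nm{\xi_l\Pi_nG}\le C$. The last sum is covered by (\ref{tail}) with $h=\xi_lu$. Together with (\ref{emb}), these facts give both bounds on $J_n$. $\square$

\medskip\noindent\textbf{Proof of Lemma 3.} Suppose that $\|z_j\|_\loc\le K+2$ and $JJ^*\ge\beta^2/4$ at $z_j$, and that $r_j\le r_0\le1$. Let $e=R_n(z_j)-JJ^*\eta$. The step is $\Delta=-J^\dagger(R_n(z_j)-e)$, so Lemma 1 gives $\|\Delta\|_\loc\le C\beta^{-2}r_j$. Also
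\[
R_n(z_j+\Delta)=e+\int_0^1\big[J_n(z_j+t\Delta)-J_n(z_j)\big]\Delta\,dt.
\]
By (\ref{lip}), $r_{j+1}\le r_j^2+C\|\Delta\|_\loc^2\le C_1\beta^{-4}r_j^2$, provided the step stays in the ball.

Choose $c_1\le1/(2C_1)$. The residuals then at least halve, and the steps have total length at most $Cc_1\beta^2$. For small $c_1$ the iterates therefore stay in the ball, and $\|J_n(z_j)-J_n(z_0)\|\le\beta/4$. This closes the induction. Summing the steps from $j$ onward gives the last claim. $\square$

\medskip\noindent\textbf{Proof of Lemma 4.} Put $u=\Pi_nGy$, $a=\Phi b$ and $h=\mathcal N(u,a)$. These are trigonometric polynomials, and
\[
(\partial_\tau+A)u=\Pi_n^2h,\qquad R_\infty(\Pi_ny,b)=-(I-\Pi_n^2)h.
\]
Let $\zeta$ be one of the coordinates $\nu,k_1,\dots,k_d$. For real $\sigma$, let $g^\sigma$ be the result of applying the multiplier $e^{\sigma\zeta}$ to $g$. Frequencies add in products, so $h^\sigma=\mathcal N(u^\sigma,a^\sigma)$, with $f$ replaced by $f^\sigma$.

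Put $M(\sigma)=\|u^\sigma\|_X$. Let $n_1\ge1$ and $|\sigma|\le1/n_1$. The symbols of $\Pi_{n_1}$, $\Phi$ and $\partial_\tau\Phi$, multiplied by $e^{\sigma\zeta}$, are bounded and Lipschitz uniformly in $n_1$. Hence $\|\Pi_{n_1}u^\sigma\|_X\le C$ and $\|a^\sigma\|_\infty\le C\|b\|_\loc$. Compare $N(u^\sigma)$ with $N(\Pi_{n_1}u^\sigma)$, using (\ref{emb}) and (\ref{tail}). This gives
\begin{equation}\label{hs}
\|h^\sigma\|_\loc\le C+Cn_1^{-1/2}(1+M)^q+C\|b\|_\loc M.
\end{equation}
Since $M\le C\|h^\sigma\|_\loc$, for small $c_2$ we obtain
\[
M\le C_2+C_2n_1^{-1/2}(1+M)^q+M/2,
\]
where $C_2\ge M(0)$ does not depend on $n_1$. Fix $n_1=(1+5C_2)^{2q}$. Then $M\le5C_2$ implies $M\le4C_2$. Since $M$ is continuous, $M\le4C_2$ for all $|\sigma|\le1/n_1$. By (\ref{hs}), $\|h^\sigma\|_\loc\le C$ there.

It follows that the multiplier $\varpi=\sum_\zeta2\cosh(\zeta/n_1)$ satisfies $\|\varpi h\|_\loc\le C$. Outside $Q_n$ we have $\varpi\ge e^{n/n_1}$, and everywhere $|\partial_\nu\varpi|\le\varpi$. Hence $\nm{(I-\Pi_n^2)\varpi^{-1}}\le Ce^{-n/n_1}$, and Lemma 1(i) completes the proof. $\square$

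\medskip\noindent\textbf{Proof of Theorem 1.} Put $\delta'=\delta+n^{-1/2}$. By the choice of $c$ and $C$, this is as small a multiple of $\beta^4$ as we wish.

We first examine $z_0=(y_0,0)$. Let $n'=n/(4q)$ and $U'=\Pi_{n'/(2q)}U$. For large $n$ the frequencies of $N(U')$ lie in $Q_{n'}$, so $(I-\Pi_{n'})N(U')=0$. Moreover,
\[
\|Y-N(U')\|_\loc\le\delta+\|N(U)-N(U')\|_\loc\le C\delta'
\]
by (\ref{tail}). Hence $\|y_0-Y\|_\loc\le C\delta'$.

The frequencies of $u_0=Gy_0$ lie in $Q_{n/(2q)}$. Therefore $R_n(z_0)=R_\infty(z_0)$, and $r_0\le C\delta'$. For the same reason, $J_n(z_0)$ and $J_\infty(z_0)$ agree on $\tilde b$ and on $\Pi_{n/4}\tilde y$. On $(I-\Pi_{n/4})\tilde y$ they differ by at most $Cn^{-1/2}\|\tilde y\|$, by (\ref{tail}). With (\ref{lip}) this gives
\[
\|J_n(z_0)-J_\infty(Y,0)\|\le C\delta'\le\beta/4.
\]
So Lemma 3 applies. The numbers $s_j=C_1\beta^{-4}r_j$ satisfy $s_{j+1}\le s_j^2$ and $s_0\le1/2$. Thus $r_j\le s_j\le2^{-2^j}$, which proves (a).

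By Lemma 1, the Chebyshev iteration reaches (\ref{tol}) within
\[
C\beta^{-1}\log\frac1{\beta r_j}\le C\beta^{-1}\log(2/\beta)\log(1/s_j)
\]
steps. The numbers $\log(1/s_j)$ at least double at each Newton step, and step $j$ is taken only if $s_j\ge r_j>\eps$. Their sum is therefore at most $2\log(1/\eps)$.

For CG, the condition number of $JJ^*$ is at most $C\beta^{-2}$. The standard estimate \cite{GVL} bounds the $L^2$ residual after $k$ steps by $C\beta^{-1}e^{-c\beta k}\sqrt T\,r_j$, and this also bounds its local norm. This proves (b).

For (c), continue the iteration with exact solves to its limit $z_\infty=(y_\infty,b_\infty)$. The returned iterate is within $C\beta^{-2}\eps$ of $z_\infty$, and $\|z_\infty-z_0\|_\loc\le C\beta^{-2}\delta'$. Put $\tilde z=(\Pi_ny_\infty,b_\infty)$. Since $\Pi_ny_0=y_0$, this point is within $C\beta^{-2}\delta'$ of $(Y,0)$. Hence $J_\infty(\tilde z)J_\infty(\tilde z)^*\ge(3\beta/4)^2$. Lemma 4 gives $\|R_\infty(\tilde z)\|_\loc\le Ce^{-cn}\le c_1\beta^4$.

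Now apply Lemma 3 with $n=\infty$, starting from $\tilde z$. It yields a zero $(y_*,b_*)$ of $R_\infty$ within $C\beta^{-2}e^{-cn}$ of $\tilde z$. Take $u_*=Gy_*$ and $a_*=\Phi b_*$. Both estimates follow from the triangle inequality and (\ref{emb}). $\square$

\section{Convergence for solutions of arbitrarily long period}

Theorem 1 leaves one place where the period could enter, namely $\beta$. We now show that it does not enter there for loops near a hyperbolic set.

Let $\Lambda$ be a bounded subset of $W$ that is a union of complete trajectories $v(t)$, $t\in\mathbb R$, of (\ref{pde}). Along each of them, the linearized equation $w_t=F'(v)w$ has an evolution operator $\Psi(t,t')$ on $H$. It has the neutral solutions $e_0=v_t$ and $e_l=\xi_lv$, $1\le l\le m$. We call $\Lambda$ \emph{hyperbolic} (modulo the symmetries) if the following usual conditions hold, with the same $C_\Lambda,\gamma>0$ for all these trajectories.
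\begin{itemize}
\item The Gram matrix of $e_0,\dots,e_m$ in $H$ is at least $C_\Lambda^{-1}$.
\item There are complementary, strongly continuous projections $P^s(t),P^u(t),P^c(t)$, bounded by $C_\Lambda$ and invariant under $\Psi$. The range of $P^c$ is spanned by the $e_l$.
\item $\Psi$ is invertible between the ranges of $P^u$, and for $t\ge t'$,
\[
\|\Psi(t,t')P^s(t')\|+\|\Psi(t',t)P^u(t)\|\le C_\Lambda e^{-\gamma(t-t')}.
\]
\end{itemize}
In this section constants may depend on $\Lambda$.

\medskip\noindent\textbf{Theorem 2.} Let $\Lambda$ be hyperbolic. There are $\delta_\Lambda,K,\beta>0$ with the following property. Suppose a loop $U$, of any length $T\ge1$, stays within $\delta\le\delta_\Lambda$ of $\Lambda$ in $V$ and has $\|U_\tau-F(U)\|_\loc\le\delta$. Then $U$ is a $(K,\delta,\beta)$-loop to which Theorem 1 applies.

Consequently, for $\eps\le1/4$, the algorithm with tolerance $c\eps$ and $n=C\log(1/\eps)$ returns $(u,a)$ within $\eps$ of an exact solution, in the norms of Theorem 1(c). With Chebyshev iterations it takes $O(\log\log(1/\eps))$ Newton steps and $O(\log(1/\eps))$ inner steps in all. Given the Fourier coefficients of $z_0$, it uses
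\[
O\big(T\log^{d+2}(1/\eps)\,\log(T\log(1/\eps))\big)
\]
arithmetic operations and $O(T\log^{d+1}(1/\eps))$ storage.

\medskip
By (\ref{recover}), the period and the shifts are then known to within $O(T\eps)$.

For comparison, recall the form of Yang's method \cite{Yang} at a periodic solution $v$, with any constant drift moved into $N$. Put $P=\partial_\tau-F'(v)$. His linearization $L_1$ differs from $P$ by an operator of rank at most two. When the period is the only parameter, $L_1=\mathcal QP$, where $\mathcal Q$ is the orthogonal projection that removes $v_t$. He then applies CG to $P^*\mathcal QPw=P^*g$ with a preconditioner $\mathcal M$, which for ODEs is $c_0-\partial_\tau^2$ with $c_0>0$.

\medskip\noindent\textbf{Theorem 3.} (a) Let $v$ be a $T$-periodic solution of (\ref{pde}) with $\Gamma=\max\|v_t\|_H/\min\|v_t\|_H<\infty$. For any $2j$ homogeneous linear conditions, there is a $T$-periodic $w\ne0$ that satisfies them and
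\[
\|Pw\|\le2\pi\Gamma jT^{-1}\|w\|.
\]

(b) Consider $u_t=(1+i)u-|u|^2u$ in $\mathbb C=\mathbb R^2$, and its hyperbolic cycle $v=e^{i\tau}$, traversed over a length $T\in2\pi\mathbb N$. For each $k$ there is a nonzero $g$ in the range of $L_1$ such that $k$ steps of Yang's preconditioned CG iteration, started from zero, leave
\[
\|g-L_1w_k\|\ge(1-Ck/T)\|g\|.
\]
Here $C$ depends only on $c_0$.

(c) For the equation in (b), there are loops on the cycle with defect $O(1/T)$ whose uniform distance from every solution of (\ref{gauge}) with constant $a_0$ is at least $1$.

\medskip
On a hyperbolic set, $\Gamma$ is bounded and $\ker P$ has dimension at most $m+1$. In (a), impose $L_1w=Pw$ and $\mathcal M$-orthogonality to $\ker L_1$. These are boundedly many conditions. Since $\mathcal M\ge c_0$, the smallest nonzero eigenvalue of $\mathcal M^{-1}L_1^*L_1$ is $O(T^{-2})$. Rapidly oscillating functions of $\tau$ have Rayleigh quotients tending to $1$. So the condition number is at least $cT^2$, for every orbit in the set.

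The same argument gives a singular value $O(1/T)$ for systems bordered by phase conditions, as in \cite{LC,LB}, under any right preconditioner that is bounded below uniformly in $T$. Part (b) shows that the poor conditioning can really cost order $T$ steps. Part (c) shows that Theorem 1(c) has no analogue for a constant frequency.

We now prove the two theorems.

\medskip\noindent\textbf{Proof of Theorem 2.} The bound $\|Y\|_\loc\le\|N(U)\|_\loc+\delta\le K$ is immediate. The cost follows from Theorem 1 once $\beta$ is fixed and $\delta_\Lambda\le c\beta^4$. So it remains to find $\beta$.

\emph{Step 1: exact trajectories.} For a trajectory $v$ in $\Lambda$, define on $L^2(\mathbb R)$
\[
J_v(y,b)=y-N'(v)Gy+\sum_{l=0}^m(\Phi b_l)e_l.
\]
We construct a bounded right inverse. Given $h\in L^2(\mathbb R;H)$, write $P^ch=\sum_lb_le_l$. Then $\|b\|\le C\|h\|$. Define $\theta_l$ by
\[
\hat\theta_l=\frac{1-\varphi(\nu)}{i\nu}\,\hat b_l.
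\]
Since $1-\varphi=\min\{1,|\nu|\}$, we have $\|\theta\|\le\|b\|$ and $\theta'=b-\Phi b$. This is the step that needs variable parameters. Put
\[
w(t)=\int_{-\infty}^t\Psi(t,t')P^sh\,dt'-\int_t^\infty\Psi(t,t')P^uh\,dt'+\sum_l\theta_le_l.
\]
Young's inequality gives $\|w\|\le C\|h\|$. Because the $e_l$ solve the linearized equation,
\[
w_t+Aw=N'(v)w+h-\sum_l(\Phi b_l)e_l.
\]
The energy estimate in $H$ gives
\[
\frac d{dt}\|w\|_H^2+c\|w\|_V^2\le C\big(\|w\|_H^2+\|h\|_H^2+|\Phi b|^2\big).
\]
Integrate from a sequence of times tending to $-\infty$ along which $\|w\|_H\to0$. We obtain $\|w\|_{L^2(\mathbb R;V)}\le C\|h\|$. Thus $y=w_t+Aw$ satisfies $\|y\|\le C\|h\|$, $w=Gy$ and $J_v(y,b)=h$. By duality there is $\beta_\Lambda>0$, the same for all $v$, such that
\begin{equation}\label{line}
\|J_v^*\eta\|\ge\beta_\Lambda\|\eta\|\qquad\text{for all }\eta\in L^2(\mathbb R;H).
\end{equation}

\emph{Step 2: comparison on a window.} Extend $U$ periodically, and let $L\ge2$. For each $\sigma$, choose a trajectory $v$ in $\Lambda$ with $\|U(\sigma)-v(\sigma)\|_V\le2\delta$. Both $U$ and $v$ are bounded in $V$. The energy estimate in $V$ for $w=U-v$ reads
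\[
\frac d{d\tau}\|w\|_V^2+c\|w\|_W^2\le C\|w\|_V^2+C\|U_\tau-F(U)\|_H^2.
\]
Gronwall's inequality and the equation for $w$ give
\begin{equation}\label{window}
\sup_{[\sigma,\sigma+L]}\|U-v\|_V+\|U_\tau-v_t\|_{L^2(\sigma,\sigma+L;H)}\le C_L\delta.
\end{equation}
Let $\bar e(\tau)$ be the point nearest to $U_\tau(\tau)$ in the ball of $H$ centered at zero with radius $\sup_\Lambda\|F\|_H$. This ball contains $v_t$. So $\|\bar e-v_t\|_H$ and $\|\bar e-U_\tau\|_H$ are both at most $\|U_\tau-v_t\|_H$.

Let $\bar J$ be $J_\infty(Y,0)$ with $U_\tau$ replaced by $\bar e$. By (\ref{tail}) and (\ref{window}) with $L=2$,
\[
\|\bar J-J_\infty(Y,0)\|\le C\delta.
\]
We also let $\bar J$ act on the line, with its periodic coefficients. By (\ref{line}) and (\ref{window}), every $\eta$ supported in a window $[\sigma,\sigma+L]$ satisfies
\begin{equation}\label{onwindow}
\|\bar J^*\eta\|\ge(\beta_\Lambda-C_L\delta)\|\eta\|.
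\end{equation}

\emph{Step 3: localization.} We use an averaged form of the localization argument familiar for Schr\"odinger operators \cite{CFKS}. By (\ref{Jstar}),
\[
\bar J^*\eta=(\eta,0)+\mathcal K*(B\eta),
\]
where $B$ acts pointwise in $\tau$ and is uniformly bounded. The kernel $\mathcal K$ consists of the Fej\'er kernel of $\Phi$ and the reflected adjoint of the kernel $e^{-tA}1_{t>0}$ of $G$. Since $\|e^{-tA}\|_{H\to V}\le Ct^{-1/2}e^{-ct}$, the function $\|\mathcal K(t)\|$ is integrable.

Let $\psi_\sigma=L^{-1/2}1_{[\sigma,\sigma+L]}$. For every $T$-periodic $g$,
\[
\int_0^T\|\psi_\sigma g\|_{L^2(\mathbb R)}^2\,d\sigma=\|g\|^2.
\]
Likewise, replacing $\psi_\sigma$ by $\psi_\sigma-\psi_{\sigma+t}$ multiplies the right side by $2\min\{1,|t|/L\}$. For $T$-periodic $\eta$, Minkowski's inequality therefore gives
\[
\Big(\int_0^T\|\psi_\sigma\bar J^*\eta-\bar J^*(\psi_\sigma\eta)\|_{L^2(\mathbb R)}^2\,d\sigma\Big)^{1/2}\le\alpha(L)\|\eta\|,
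\]
where
\[
\alpha(L)=C\int_{\mathbb R}\|\mathcal K(t)\|\min\{1,|t|/L\}^{1/2}\,dt.
\]
By dominated convergence, $\alpha(L)\to0$ as $L\to\infty$. Apply (\ref{onwindow}) to $\psi_\sigma\eta$ and integrate in $\sigma$. This yields
\[
\|J_\infty(Y,0)^*\eta\|\ge\big(\beta_\Lambda-\alpha(L)-C_L\delta-C\delta\big)\|\eta\|.
\]
Choose $L$ so that $\alpha(L)\le\beta_\Lambda/4$, and then choose $\delta_\Lambda$ small. Neither choice involves $T$, and we may take $\beta=\min\{1,\beta_\Lambda/2\}$. $\square$

\medskip\noindent\textbf{Proof of Theorem 3.} (a) Take $w=\theta(\tau)v_t$, where $\theta$ is a real $T$-periodic trigonometric polynomial of degree at most $j$. These functions form a space of dimension $2j+1$, so a nonzero one meets the conditions. Since $Pv_t=0$, we have $Pw=\theta'v_t$. Also $\|\theta'\|\le(2\pi j/T)\|\theta\|$, and the claim follows.

(b) Write $w=e^{i\tau}(w_1+iw_2)$. At frequency $\nu$, the symbols of $P$ and $\mathcal M$ on $(w_1,w_2)$ are
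\[
\begin{pmatrix}i\nu+2&0\\0&i\nu\end{pmatrix},\qquad
\begin{pmatrix}\mu&2i\nu\\-2i\nu&\mu\end{pmatrix},\qquad\mu=c_0+1+\nu^2.
\]
The projection $\mathcal Q$ changes only the mode $\nu=0$. The CG residual is $\mathcal P(S)g$, where $S=L_1\mathcal M^{-1}L_1^*$, $\deg\mathcal P\le k$ and $\mathcal P(0)=1$. For each nonzero $\nu\in(2\pi/T)\mathbb Z$, the roots $\lambda$ of
\[
(\nu^2+4-\lambda\mu)(\nu^2-\lambda\mu)=4\lambda^2\nu^2
\]
are eigenvalues of $S$. By the implicit function theorem, one root is analytic in $\nu^2$ near zero, with $\lambda=\nu^2/(c_0+1)+O(\nu^4)$. Thus $\mathrm{sign}(\nu)\sqrt{\lambda(\nu)}$ is smooth and increasing on a fixed interval $[-\nu_0,\nu_0]$. Put $\lambda_0=\lambda(\nu_0)$. The nodes $\pm\sqrt{\lambda(\nu)/\lambda_0}$, for admissible $0<\nu\le\nu_0$, come within $h=C/T$ of every point of $[-1,1]$.

We claim that $|\mathcal P(\lambda_0x^2)|\ge1-50kh$ at some node. This is a variant of a known bound for polynomials on grids \cite{Pat}. We may assume $k\ge1$ and $h\le1/50$. Put
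\[
\phi(x)=(1-x^2)^{2k}\mathcal P(\lambda_0x^2),\qquad M=\max_{[-1,1]}|\phi|\ge1.
\]
On $[-1/2,1/2]$ we have $|\mathcal P(\lambda_0x^2)|\le(4/3)^{2k}M$. The extremal property of Chebyshev polynomials then gives $|\mathcal P(\lambda_0x^2)|\le(16/3)^{2k}M$ on $[-1,1]$. Hence $|\phi|<M$ wherever $1-x^2\le1/6$, and the maximum is attained elsewhere.

Within distance $h$ of the maximum point we have $1-x^2\ge1/9$. Since $\deg\phi\le6k$, Bernstein's inequality gives $|\phi'|\le18kM$ there. At the nearest node, $|\phi|\ge M(1-18kh)$, and the claim follows.

Finally we use the minimax description of worst-case CG \cite{Gre}. Let $\lambda_i$ be the eigenvalues just used. The sum $\sum_i\omega_i\mathcal P(\lambda_i)^2$ is convex in $\mathcal P$ and linear in the probability vector $\omega$. By the minimax theorem, a single $\omega$ makes it at least $(1-50kh)_+^2$ for all admissible $\mathcal P$. Take $g=\sum_i\sqrt{\omega_i}\,g_i$, where the $g_i$ are corresponding real orthonormal eigenvectors of $S$.

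(c) The loop $U=\exp i[\tau+\pi\sin(2\pi\tau/T)]$ satisfies $|U_\tau-F(U)|\le2\pi^2/T$. A periodic solution with constant $a_0$ is either zero or a uniform rotation on the unit circle. In the first case its distance from $U$ is $1$. In the second case, its phase difference from $U$ ranges over an interval of length at least $2\pi$, so the distance is $2$. $\square$

\section{Examples}

We now check the assumptions for the three systems treated in \cite{Yang} and for the flow treated in \cite{LB}. In each case $s=0$.

\medskip\noindent\textbf{Example 1.} For the Kuramoto-Sivashinsky equation $u_t+uu_x+u_{xx}+\gamma_0u_{xxxx}=0$, with $\gamma_0>0$ and zero mean, take
\[
p=2,\qquad A=1+\gamma_0\partial_x^4,\qquad N(u)=u-u_{xx}-uu_x,\qquad\xi_1=\partial_x.
\]
Then $N$ maps $H^2$ to $L^2$. Theorem 1 applies near every nondegenerate relative periodic solution. On a hyperbolic set the cost is $O(T\log^3(1/\eps))$ times the transform logarithm.

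\medskip\noindent\textbf{Example 2.} For the cubic-quintic Ginzburg-Landau equation
\[
u_t=\alpha_0u+\alpha_1u_{xx}-\alpha_2|u|^2u-\alpha_3|u|^4u,\qquad\mathrm{Re}\,\alpha_1>0,
\]
take $p=1$, $A=1-\alpha_1\partial_x^2$, $\xi_1=i$ and $\xi_2=\partial_x$. The remaining terms map $H^1$ to $L^2$, and the conclusions of Example 1 hold. The function $a_1(\tau)$ takes the place of the propagation constant. In \cite{Yang} that constant is a quotient with denominator $\mathrm{Im}\iint u^2\,dx\,d\tau$, which vanishes for some phase rotation of every solution. The present method has no such exceptional phases.

\medskip\noindent\textbf{Example 3.} For the Lorenz equations take $d=m=0$ and $A=I$. At the classical parameters the attractor is singular hyperbolic \cite{Tuc}, and its compact invariant subsets without equilibria are hyperbolic \cite{MPP}. Fix a neighborhood of the origin. Theorem 2 then covers, with one set of constants, all periodic orbits in the attractor that avoid this neighborhood.

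\medskip\noindent\textbf{Example 4.} For two-dimensional Kolmogorov flow with viscosity $\nu_*$, let $u$ be the vorticity and $\mathbf v[u]$ the velocity. Take
\[
p=1,\qquad A=1-\nu_*\Delta,\qquad N(u)=u-\mathbf v[u]\cdot\nabla u-4\cos4x_2.
\]
Cadiot \cite[Theorem 1.3]{Cad} proved that for $\nu_*=0.038$, in an invariant symmetry class with $m=0$, there is a hyperbolic periodic orbit with a transverse homoclinic orbit. By the standard relation between transversality and exponential splittings \cite{Pal,SW}, their union is a hyperbolic set. Chains made of turns around the periodic orbit and homoclinic excursions have arbitrarily small jumps, provided enough turns separate the excursions. Theorem 2 converts every such chain, however long, into a periodic solution. The cost is $O(T\log^4(1/\eps))$ times the transform logarithm.

\section{Summary}

We replaced the constant frequency and propagation constants of space-time Newton methods by band-limited functions of time, and used minimum-norm corrections with a Fourier preconditioner. The method remains matrix-free and applies to unstable solutions. We proved that it converges quadratically and that its discretization error decays exponentially. Near a hyperbolic set, its basin of attraction and its Chebyshev iteration count do not depend on the period, and its cost is linear in the period up to a logarithm. By contrast, the condition number of Yang's method grows at least like $T^2$ on every such set, and its CG iteration can take order $T$ steps.

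These results have limits. The operation counts assume exact arithmetic. Equations without parabolic smoothing, such as the damped driven nonlinear Schr\"odinger equation, are not covered. The constants depend on the viscosity, so the loss of efficiency under strong advection, which \cite{LB} addresses, is a separate matter. On attractors that are not uniformly hyperbolic, Theorem 1 still applies, but $\beta$ may be small for some orbits.

\end{document}
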